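\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}

\title{On decompositions of connected graphs into $\lceil n/2\rceil$ trees\\ of maximum degree at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai conjectured that every connected graph on $n$ vertices decomposes into at most $\lceil n/2\rceil$ paths, that is, trees of maximum degree at most~$2$. We prove this statement for all connected graphs with $2$ replaced by~$4$, and for all connected triangle-free graphs with $2$ replaced by~$3$. The best previous bounds on the degree were $\lceil n/4\rceil+2$ in general, and $O(\sqrt n)$ for triangle-free graphs with a perfect matching.
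\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. A \emph{decomposition} of a graph $G$ is a family of subgraphs, its \emph{elements}, whose edge sets partition $E(G)$. It is a \emph{path-cycle decomposition} if each element is a path or a cycle. We write $\Delta(G)$ for the maximum degree of $G$, and call $G$ \emph{subcubic} if $\Delta(G)\le 3$.

The central open problem on path decompositions is due to Gallai (see~\cite{Lov}).

\begin{conjecture}[Gallai's Conjecture]\label{conj}
Every connected graph on $n$ vertices has a decomposition into at most $\lceil n/2\rceil$ paths.
\end{conjecture}

The conjecture is known under restrictions on the vertices of even degree~\cite{Fan,Lov,Pyb}, for maximum degree at most~$5$~\cite{BP}, and for planar graphs~\cite{BBB}. A proof for $K_5$-minor-free graphs was recently announced~\cite{ZLH}. Dean and Kouider~\cite{DK} showed that $\lfloor 2n/3\rfloor$ paths always suffice. Jim\'enez and Wakabayashi~\cite{JW} verified the conjecture for triangle-free graphs with at most $4\lceil n/2\rceil$ edges in which vertices of odd degree are pairwise at distance at least~$3$. They first find a path-cycle decomposition, and then remove each cycle by redecomposing its union with another element. We follow the same plan.

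A path is a connected graph that is acyclic and has maximum degree at most $2$. Two classical theorems reach Gallai's bound for all connected graphs by giving up one of these two properties. Lov\'asz gave up acyclicity.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:lovasz}
Every graph on $n$ vertices has a path-cycle decomposition with at most $\lfloor n/2\rfloor$ elements.
\end{theorem}

Chung~\cite{Chu} gave up the degree bound, and proved that $\lceil n/2\rceil$ trees always suffice. Botler, Hoffmann, Mileski de Paula, dos Santos and de Souza~\cite[Problem~3]{BHMSS} ask how much of the degree bound can be kept. Let $D(n)$ be the least $d$ such that every connected graph on $n$ vertices decomposes into at most $\lceil n/2\rceil$ trees of maximum degree at most~$d$. Conjecture~\ref{conj} says that $D(n)\le2$. Botler proved $D(n)\le\lceil n/2\rceil$, and Botler and Hoffmann improved this to $\lceil n/4\rceil+2$ (see~\cite{BHMSS} for both results). The main theorem of~\cite{BHMSS} gives maximum degree $\sqrt{18n}+4$ for triangle-free graphs with a perfect matching.

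\subsubsection*{Contributions}

We show that $D(n)$ is bounded by an absolute constant.

\begin{theorem}\label{thm:main}
Every connected graph on $n$ vertices has a decomposition into at most $\lceil n/2\rceil$ trees of maximum degree at most~$4$.
\end{theorem}

The number of trees cannot be reduced, since $K_n$ has $n(n-1)/2$ edges and each of its subtrees has at most $n-1$. For triangle-free graphs we reach the last value of the degree before the conjectured one.

\begin{theorem}\label{thm:trianglefree}
Every connected triangle-free graph on $n$ vertices has a decomposition into at most $\lceil n/2\rceil$ subcubic trees.
\end{theorem}

We do not prove Conjecture~\ref{conj} itself, even for triangle-free graphs.

Both proofs start from a path-cycle decomposition in which each element is responsible for two of its vertices. An edge count then shows that every cycle $C$ meets an element that does not induce a connected spanning subgraph on $V(C)$. We turn the union of these two elements into two trees, keeping the degrees small and redistributing the four vertices. Apart from Theorem~\ref{thm:lovasz}, we use only Mantel's theorem and the multiple exchange property of spanning trees (Theorem~\ref{thm:greene}).

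\subsubsection*{Organization of the paper}

Section~\ref{sec:anchored} introduces anchored decompositions and shows that they exist. Section~\ref{sec:proofs} derives Theorems~\ref{thm:main} and~\ref{thm:trianglefree} from three exchange lemmas, which are proved in Section~\ref{sec:exchange}. Section~\ref{sec:remarks} describes what is missing for $D(n)\le 3$.

\section{Anchored decompositions}\label{sec:anchored}

From now on, every element of a decomposition is connected and has at least one edge.

\begin{definition}[Anchored decompositions]
A decomposition of $G$ is \emph{anchored} if each element $H$ comes with a set of two vertices of $H$, its \emph{anchors}, and these sets partition $V(G)$. An \emph{owner} of a set $W\subseteq V(G)$ is an element with an anchor in~$W$.
\end{definition}

An anchored decomposition has exactly $|V(G)|/2$ elements, and each set $W$ has at least $|W|/2$ owners. Pairs of vertices are also assigned to trees in the constructions of~\cite{BHMSS}. Here the pairs will change during the proof.

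Let $H,H'$ be elements of an anchored decomposition, and let $\{T_1,T_2\}$ be a decomposition of $H\cup H'$. We say that $T_1,T_2$ \emph{can replace} $H,H'$ if the four anchors of $H$ and $H'$ can be split into two vertices of $T_1$ and two vertices of $T_2$. The replacement then gives another anchored decomposition.

\begin{observation}\label{obs:replace}
The graphs $T_1,T_2$ can replace $H,H'$ in each of the following cases.
\begin{itemize}
\item[(i)] $V(H)\subseteq V(T_1)$ and $V(H')\subseteq V(T_2)$.
\item[(ii)] Two of the four anchors lie in $V(T_1)\cap V(T_2)$.
\end{itemize}
\end{observation}

In case (ii), assign each of the other two anchors to a graph that contains it, and fill the remaining places with the two common anchors.

The next lemma is Lov\'asz's construction from~\cite{Lov}. We include the proof because we need to know that no element loses a vertex.

\begin{lemma}\label{lem:star}
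Let $x\in V(G)$ and $A\subseteq N_G(x)$. Let $\D$ be a path-cycle decomposition of $G-\{xa:a\in A\}$ in which every vertex of $N_G(x)$ is an end vertex of some path. Then we can obtain a path-cycle decomposition of $G$ by replacing each $H\in\D$ with a path or cycle on $V(H)$ or $V(H)\cup\{x\}$. Moreover, every vertex outside $A$ that is an end vertex of a path of $\D$ remains an end vertex of some path.
\end{lemma}

\begin{proof}
For each $v\in N_G(x)$, fix a path $P_v\in\D$ that ends at $v$. If $x\in V(P_v)$, let $s(v)$ be the vertex that precedes $x$ when $P_v$ is traversed from~$v$. Then $s(v)\in N_G(x)\setminus A$. The map $s$ is injective, since the edge $s(v)x$ determines both the path and the side of $x$ on which $v$ lies. Hence the sequences $a,s(a),s(s(a)),\dots$, for $a\in A$, have no repeated terms and are pairwise disjoint. Each stops at a vertex $v$ with $x\notin V(P_v)$. Let $B$ be the set of all their terms.

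For every $v\in B$, add the edge $vx$ to $P_v$ and, if $x\in V(P_v)$, delete the edge $s(v)x$ from $P_v$. The deleted edges are those from $x$ to $B\setminus A$, so we obtain a decomposition of~$G$.

A path that contains $x$ remains a path on the same vertices: on each side of $x$ where it is modified, the end $v$ is replaced by the end $s(v)$. A modified path that avoids $x$ has one or both of its ends joined to $x$, and becomes a path or a cycle. End vertices outside $B$ are unaffected, and each vertex of $B\setminus A$ becomes an end vertex.
\end{proof}

\begin{proposition}\label{prop:start}
Every connected graph $G$ of even order has an anchored path-cycle decomposition.
\end{proposition}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that each vertex other than $v_1$ has an earlier neighbor. For $v\ne v_1$, let the \emph{parent} of $v$ be its earliest neighbor. The edges joining vertices to their parents form a spanning tree.

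Since $n$ is even, $G$ has an even number of vertices of even degree. Pair them up, and let $J$ be the symmetric difference of the tree paths joining the pairs. Every vertex of $G-J$ has odd degree, so it is an end vertex of a path in any path-cycle decomposition of $G-J$. By Theorem~\ref{thm:lovasz}, $G-J$ therefore decomposes into $n/2$ paths so that each vertex is an end of exactly one of them. Take the ends of each path as its anchors.

Let $A_i$ be the set of vertices $v$ with parent $v_i$ and $vv_i\in J$. For $i=n,n-1,\dots,1$, we restore the edges from $v_i$ to $A_i$ using Lemma~\ref{lem:star}. Just before step $i$, every vertex outside $A_{i+1}\cup\dots\cup A_n$ is an end vertex of a path. No neighbor of $v_i$ has a parent later than $v_i$, so the lemma applies. No element ever loses a vertex, so the original anchors are valid at the end.
\end{proof}

We say that a subgraph $H$ \emph{spans} a set $W$ if $W\subseteq V(H)$ and the induced subgraph $H[W]$ is connected.

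\begin{lemma}\label{lem:count}
Let $C$ be a cycle in an anchored decomposition of $G$, and let $W=V(C)$.
\begin{itemize}
\item[(i)] Some owner of $W$ does not span $W$.
\item[(ii)] If $G$ is triangle-free, then at most $|W|/4$ elements span $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=|W|$, and suppose that $s$ elements span $W$. One of them is $C$, so $G[W]$ has at least $s(k-1)+1$ edges. As $G$ is simple, this gives $s<k/2$. There are at least $k/2$ owners, which proves~(i).

If $G$ is triangle-free, Mantel's theorem gives $s(k-1)+1\le k^2/4$. Hence $4s(k-1)<k^2-1$, so $4s<k+1$ and $4s\le k$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

A \emph{branch vertex} of a subcubic graph is a vertex of degree~$3$. We rely on three lemmas, proved in Section~\ref{sec:exchange}. In each of them, $C$ is a cycle in an anchored decomposition and $W=V(C)$.

\begin{lemma}\label{lem:cycles}
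Let $C'$ be a cycle of the decomposition that is at least as long as $C$, meets $W$, and does not span~$W$. Then $C,C'$ can be replaced by two subcubic trees, each with at most two branch vertices.
\end{lemma}

\begin{lemma}\label{lem:four}
Let $T$ be a tree of the decomposition that is an owner of $W$ and does not span~$W$. If $\Delta(T)\le4$, then $T,C$ can be replaced by two trees of maximum degree at most~$4$.
\end{lemma}

\begin{lemma}\label{lem:three}
Let $T$ be a tree of the decomposition that is an owner of $W$ and does not span~$W$. If $T$ is subcubic and has at most two branch vertices in $W$, then $T,C$ can be replaced by subcubic trees $T_1,T_2$ such that:
\begin{itemize}
\item[(a)] every branch vertex of $T_1$ or $T_2$ outside $W$ is a branch vertex of $T$;
\item[(b)] if $Y\supseteq W$ and $T$ has at most two branch vertices in $Y$, then so does $T_2$.
\end{itemize}
\end{lemma}

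In both theorems we may assume that $n$ is even. Otherwise, attach a new vertex to $G$ by a single edge, which creates no triangle. Decompose the resulting graph into at most $(n+1)/2$ trees. Then delete the new leaf from its tree, and discard that tree if no edge is left.

\subsection{Extremal argument for general graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:start}, $G$ has an anchored decomposition into cycles and trees of maximum degree at most~$4$. Choose one with as few cycles as possible. Suppose that it has a cycle, and let $C$ be a shortest one. By Lemma~\ref{lem:count}(i), some owner $H$ of $V(C)$ does not span $V(C)$. Apply Lemma~\ref{lem:cycles} if $H$ is a cycle, and Lemma~\ref{lem:four} if $H$ is a tree. In both cases the number of cycles decreases, a contradiction. So all $n/2$ elements are trees.
\end{proof}

\subsection{Triangle-free graphs}

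Lemma~\ref{lem:three} gives no control on the number of branch vertices that $T_1$ has in $W$, so we may be unable to use $T_1$ again. In a triangle-free graph there are enough owners to afford this loss.

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
Start with the decomposition of Proposition~\ref{prop:start}, and apply Lemma~\ref{lem:cycles} as long as possible. Every tree of the resulting anchored decomposition is subcubic and has at most two branch vertices. The set $\R$ of its cycles has the following property:
\begin{equation}\label{eq:nested}
\text{if $C,C'\in\R$ meet and $C'$ is at least as long as $C$, then $C'$ spans $V(C)$.}
\end{equation}

We first show that
\begin{equation}\label{eq:few}
\text{for each $C\in\R$, at most $|V(C)|/4$ members of $\R$ have all their vertices in $V(C)$.}
\end{equation}
Let $X_1,\dots,X_t$ be the inclusion-minimal sets among the vertex sets of these members. By~\eqref{eq:nested}, the sets $X_i$ are pairwise disjoint, and each of the members spans some~$X_i$. By Lemma~\ref{lem:count}(ii), at most $|X_i|/4$ of them span $X_i$. Summing over $i$ gives~\eqref{eq:few}.

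We now remove the cycles of $\R$ in order of nondecreasing length, each by one application of Lemma~\ref{lem:three}. A cycle is not modified before its turn. Suppose that it is the turn of $C$, and let $W=V(C)$. We must find a suitable tree.

Call an element \emph{spoiled} if it has more than two branch vertices in $W$. At any stage, let $b$ be the number of vertices of $W$ that are anchors of spoiled elements. Before the first removal, $b=0$. Consider an earlier step, which replaced a tree $T$ and a cycle $C'$ by $T_1,T_2$. By~\eqref{eq:nested}, there are two cases.

\smallskip\noindent
\emph{Case 1: $V(C')\cap W=\emptyset$.} If $T$ is not spoiled, then neither is $T_1$ or $T_2$, by Lemma~\ref{lem:three}(a). If $T$ is spoiled, then all anchors of $T_1,T_2$ in $W$ were anchors of $T$, and were already counted. So $b$ does not increase.

\smallskip\noindent
\emph{Case 2: $V(C')\subseteq W$.} If $T$ is not spoiled, then neither is $T_2$, by Lemma~\ref{lem:three}(b). If $T$ is spoiled, then only the two anchors of $C'$ can be newly counted. So $b$ increases by at most~$2$.

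\smallskip
By~\eqref{eq:few}, Case~2 occurs at most $|W|/4-1$ times before the turn of $C$. At that moment, $b\le |W|/2-2$, so $W$ has at least
\[
\frac{|W|-b}{2}\ \ge\ \frac{|W|}{4}+1
\]
owners that are not spoiled. By Lemma~\ref{lem:count}(ii), one of them does not span $W$. This owner is not a cycle, since by~\eqref{eq:nested} every remaining cycle that meets $W$ spans it. Hence it is a tree to which Lemma~\ref{lem:three} applies.

When all of $\R$ has been removed, we have $n/2$ subcubic trees.
\end{proof}

\section{Exchanges between a cycle and another element}\label{sec:exchange}

\subsection{Two cycles}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Suppose first that $W\not\subseteq V(C')$. Since $C'$ is at least as long as $C$, also $V(C')\not\subseteq W$. So $C$ has an edge $e$ with exactly one end in $C'$, and $C'$ has an edge $e'$ with exactly one end in~$C$. Each of $C-e+e'$ and $C'-e'+e$ is a path with one pendant edge added.

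Suppose now that $W\subseteq V(C')$. Then $C'[W]$ is disconnected, and some edge $uv$ of $C$ joins two of its components. Both $u$--$v$ paths of $C'$ leave $W$. Traverse them from $u$, and let $w_1p_1$ and $w_2p_2$ be their first edges leaving $W$, with $w_i\in W$. Then $p_1\ne p_2$, and $w_1=w_2$ only if both equal $u$. Therefore
\[
C-uv+w_1p_1+w_2p_2\qquad\text{and}\qquad C'-w_1p_1-w_2p_2+uv
\]
are subcubic trees. Their branch vertices lie in $\{w_1,w_2\}$ and $\{u,v\}$, respectively.

In both cases, Observation~\ref{obs:replace}(i) applies.
\end{proof}

\subsection{Pieces and arcs}\label{sec:setup}

For the rest of this section, $T$ is a tree that is an owner of $W=V(C)$ and does not span $W$. Let $X=V(T)\cap W$.

A \emph{piece} of $T$ is either an edge of $T$ with both ends in $X$, or a component of $T-X$ together with the edges joining it to $X$. The vertices of a piece that lie in $X$ are its \emph{attachments}. Each piece is a tree with at least one attachment, and each attachment is a leaf of the piece. Distinct pieces meet only in $X$.

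An edge $wp$ of $T$ with $w\in W$ and $p\notin W$ is \emph{separating} if both components of $T-wp$ meet $W$. Equivalently, its piece has an attachment other than~$w$.

We define a set $U\subseteq W$ and a forest $F$ as follows.
\begin{itemize}
\item If $X=W$, then $T[W]$ is disconnected, and a path of $T$ between two of its components contains a separating edge. Choose any separating edge $wp$ and call it \emph{special}. Let $U=W$ and $F=T-wp$.
\item If $X\ne W$, choose $o\in W\setminus X$, taking an anchor of $C$ if there is one in $W\setminus X$. Let $U=X\cup\{o\}$, and let $F$ be $T$ together with the isolated vertex $o$. There is no special edge.
\end{itemize}
In both cases, $F$ has exactly two components, and each meets $U$. The set $U$ contains an anchor of $T$ and an anchor of $C$. By Observation~\ref{obs:replace}(ii),
\begin{equation}\label{eq:U}
\text{any two trees that decompose $T\cup C$ and both contain $U$ can replace $T,C$.}
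\end{equation}

The vertices of $U$ cut $C$ into $|U|\ge2$ paths, which we call \emph{arcs}. Inner vertices of arcs do not belong to $F$. When we add or delete an arc, we add or delete its edges and its inner vertices. An arc is \emph{crossing} if its ends lie in different components of $F$. Since $C$ is a cycle, there are at least two crossing arcs.

\subsection{Trees of maximum degree four}

We use the graphic case of the multiple exchange property of matroid bases.

\begin{theorem}[Greene~\cite{Gre}]\label{thm:greene}
Let $B$ and $B'$ be the edge sets of two edge-disjoint spanning trees of a multigraph. For every partition $B=B_1\cup B_2$ there is a partition $B'=B'_1\cup B'_2$ such that both $B_1\cup B_1'$ and $B_2\cup B_2'$ are edge sets of spanning trees. The parts may be empty.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
We color the edges of $T$ red and blue so that:
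\begin{itemize}
\item each piece is monochromatic, except that the special edge, if there is one, has the color opposite to the rest of its piece;
\item each vertex of $X$ is incident with at most two edges of each color.
\end{itemize}
To do so, treat the vertices of $X$ in order of their distance in $T$ from a fixed vertex of $X$. When we reach $x$, at most one piece attached at $x$ has been colored. Every other piece attached at $x$ has exactly one edge at $x$. The color of that edge can be chosen freely, and it determines the coloring of the piece. As $x$ has degree at most $4$ in $T$, we can meet the second condition at~$x$.

By the pieces of $F$ we mean those of $T$, except that the piece $R$ containing the special edge $wp$ is replaced by $R-w$. They are all monochromatic, and each has an attachment.

Form a multigraph on $U$ as follows. Replace each piece of $F$ by an arbitrary tree on its attachments, whose edges inherit the color of the piece. This gives a forest $F^\circ$ on $U$ with two components, which correspond to those of $F$. Also replace each arc by an edge joining its ends. This gives a cycle $C^\circ$ on $U$, possibly of length two.

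Let $f$ be an edge of $C^\circ$ that comes from a crossing arc. Then $F^\circ+f$ and $C^\circ-f$ are edge-disjoint spanning trees. Color $f$ red. By Theorem~\ref{thm:greene}, the edges of $C^\circ-f$ can be colored so that each of the two color classes is a spanning tree on~$U$. Give each arc the color of its edge in $C^\circ$.

Let $T_1$ and $T_2$ be the red and the blue subgraph of $T\cup C$. Ignoring the special edge, each arises from a spanning tree on $U$ by substituting arcs and pieces, and these are trees that meet one another only in $U$. So both are trees containing $U$. The special edge $wp$ is pendant in its color class, because all other edges at $p$ have the opposite color. Hence $T_1$ and $T_2$ are trees, and by~\eqref{eq:U} they can replace $T,C$.

In each $T_i$, a vertex of $U$ is incident with at most two edges of $T$ and at most two edges of $C$. Any other vertex lies in only one of $T$ and $C$. Therefore $\Delta(T_i)\le4$.
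\end{proof}

\subsection{Subcubic trees}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Property (a) holds for any decomposition of $T\cup C$ into subcubic trees, since all edges at a vertex outside $W$ belong to $T$. Let $Z$ be the set of branch vertices of $T$ in $W$, so $|Z|\le2$. A \emph{free piece at $y$} is a piece whose only attachment is~$y$.

If an edge $e$ of $C$ joins $X\setminus Z$ to $W\setminus X$, then $T_1=T+e$ and $T_2=C-e$ are as required, by Observation~\ref{obs:replace}(i). So we assume that
\begin{equation}\label{eq:boundary}
\text{every vertex of $X$ with a neighbor on $C$ outside $X$ belongs to $Z$.}
\end{equation}

\medskip\noindent
\textbf{Step 1: a first exchange.}
We show that either the lemma holds, or we can make the choices of Section~\ref{sec:setup} and find a crossing arc $f$ with an end $y\in Z$ such that $y$ is the only vertex of degree $4$ in $F+f$ and one of the following holds:
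\begin{itemize}
\item[($\alpha$)] there is a free piece at $y$;
\item[($\beta$)] all neighbors of $y$ in $T$ lie in $W$, the other end of $f$ is not in $Z$, and the special edge, if there is one, has no end in $Z$.
\end{itemize}

\smallskip\noindent
\emph{Case 1: there is a separating edge $zp$ with $z\in Z$.}
Suppose that an edge $uv$ of $C$ joins the two components of $T-zp$ and has no end in $Z\setminus\{z\}$. Then $T_1=T-zp+uv$ and $T_2=C-uv+zp$ are subcubic trees, and $T_2$ has at most one branch vertex. We are done by Observation~\ref{obs:replace}(i). So suppose that there is no such edge.

The set $X$ has at least two vertices and cuts $C$ into segments. At least two segments join the two components of $T-zp$. Each of these has an end in $Z\setminus\{z\}$: by our assumption if it is a single edge, and by~\eqref{eq:boundary} otherwise. Hence $Z=\{z,y\}$ for some $y\neq z$, and these segments are exactly the two that end at $y$. It follows that $y$ is the only vertex of $X$ in its component of $T-zp$. So two of the three components of $T-y$ avoid $W$, and ($\alpha$) holds.

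If $X=W$, let $zp$ be the special edge, and let $f$ be an edge of $C$ at $y$. It is crossing, and its other end has degree at most $2$ in $F$. If $X\ne W$, then by~\eqref{eq:boundary} the vertex $o$ lies on a segment with ends $z$ and $y$. Let $f$ be the part of this segment from $y$ to~$o$.

\smallskip\noindent
\emph{Case 2: no separating edge has an end in $Z$.}
Each vertex of $Z$ then has a free piece or has all its $T$-neighbors in $W$.

If $X\ne W$, let $f$ be an arc ending at $o$. Its other end $y$ is in $Z$, by~\eqref{eq:boundary}.

If $X=W$, let $wp$ be the special edge, and note that $w\notin Z$. If some crossing edge $f$ of $C$ avoids $Z$, then $T_1=F+f$ and $T_2=C-f+wp$ are as required, by~\eqref{eq:U}. Otherwise, since there are at least two crossing edges and at most one edge has both ends in $Z$, some crossing edge $f$ has exactly one end $y$ in $Z$.

For both choices of $f$, ($\alpha$) or ($\beta$) holds. This completes Step~1.

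\medskip\noindent
\textbf{Step 2: reducing the degree of $y$.}
Let $K$ be the path obtained from $C$ by deleting the arc $f$. It starts at $y$ and contains $U$. Let $S_1=F+f$, and let $S_2$ be $K$ together with the special edge $wp$, if there is one. Then $S_1$ and $S_2$ are trees that decompose $T\cup C$ and contain $U$. The vertex $y$ has degree $4$ in $S_1$ and degree $1$ in $S_2$. The tree $S_2$ is subcubic, and its only possible branch vertex is~$w$. By~\eqref{eq:U}, it suffices to find a further exchange that keeps $U$ in both trees and gives the required degrees.

Suppose that ($\alpha$) holds. Move a free piece at $y$ from $S_1$ to $S_2$, obtaining $T_1$ and $T_2$. This piece meets $W$ only in $y$. It does not contain $p$, since the piece of $p$ has at least two attachments. So $T_1$ and $T_2$ are subcubic trees containing $U$. The branch vertices of $T_2$ are possibly $w$, together with some branch vertices of $T$ other than $y$. Since $y$ is a branch vertex of $T$ in $W$, property (b) follows.

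Suppose now that ($\beta$) holds. Deleting $y$ and the inner vertices of $f$ from $S_1$ leaves four components $P_1,\dots,P_4$. In $S_1$, the vertex $y$ is joined to a vertex $t_i\in U\cap V(P_i)$ by a link $e_i$, which is either an edge of $T$ or the arc~$f$.

Traverse $K$ from $y$, and let $g_i$ be the arc by which we first reach $U\cap V(P_i)$. These four arcs are distinct. Only one arc of $K$ ends at $y$, and at most two end at a vertex of $Z\setminus\{y\}$. Hence some $g_i$ has no end in $Z$. Let
\[
T_1=S_1-e_i+g_i\qquad\text{and}\qquad T_2=S_2-g_i+e_i .
\]
The arc $g_i$ has exactly one end in $P_i$, so $T_1$ is a tree. It lies between $y$ and $t_i$ on $K$, so $T_2$ is a tree. Both trees contain $U$.

It remains to check the degrees at the vertices of $U$.
\begin{itemize}
\item A vertex of $U\setminus Z$ has degree at most $4$ in $T\cup C$ and lies in both trees. So it has degree at most $3$ in each.
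\item The vertex $y$ has degree $3$ in $T_1$ and degree $2$ in $T_2$.
\item A vertex of $Z\setminus\{y\}$ has degree $3$ in $S_1$ and degree $2$ in $S_2$. These degrees change only if it is $t_i$, in which case they become $2$ and $3$.
\end{itemize}
Thus both trees are subcubic. The only possible branch vertices of $T_2$ are $t_i$ and $w$, which gives~(b).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $n\ge3$ we now know that $2\le D(n)\le4$, and Gallai's conjecture asserts that the lower bound is the truth. The next step is to decide whether $D(n)\le3$. The proof of Theorem~\ref{thm:main} would give this at once if Lemma~\ref{lem:four} held with $4$ replaced by $3$ in both its hypothesis and its conclusion. Lemma~\ref{lem:three} proves this when $T$ has at most two branch vertices on the cycle. We do not know whether that restriction is needed.

This is a question about two trees only, and it is close to one on balancing spanning trees. Illingworth, Powierski, Scott and Tamitegama~\cite{IPST} showed that the union of two edge-disjoint spanning trees can be split into two spanning trees whose degrees differ by at most $4$ at every vertex. We would need a difference of $1$ at the vertices of degree~$5$, in a setting where the two trees may have different vertex sets.

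\end{document}
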